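\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\noindent\textit{#1.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Langton's ant in its own frame: a second law for the density\\
and a growth law for the visited region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cailleteau studied Langton's ant through the density $\rho(t)$ of black cells
among the $N(t)$ cells it has visited, and observed numerically a relaxation
towards a value close to $1/2$. This article has two aims. The first is to prove
a second law for this density. If the cells are initially black independently
with probability $p$, then almost surely every limit point of $\rho(t)$ is at
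least as close to $1/2$ as $p$ is. In particular $\rho(t)\to1/2$ when $p=1/2$.
The second is to establish the growth law on which this rests: for every initial
colouring, $N(t)\ge\log t\cdot 2^{(\sqrt2-o(1))\sqrt{\log\log t}}$. Hence the ant
leaves any set of $d$ cells within $2^{o(d)}$ steps. It also leaves an
$n\times n$ square within $4\cdot3^n$ steps. The previous bounds, due to Etse,
were $2^d$ and $(n+1)!$.
\end{abstract}

\maketitle

\section{Introduction}

Langton's ant \cite{Langton} is a deterministic walker which rewrites the colours
of the square lattice as it moves. Cailleteau \cite{Cailleteau} proposed to
describe it using only the cells it has already met. His simulations show that
the proportion of black cells in this growing region settles near $1/2$. He
interpreted this as an increase of entropy and asked for a mathematical
description.

We first recall the model and the earlier work, then state and comment on our
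results. The proofs follow in two parts: a deterministic study of confinement,
and a time reversal argument for the density.

\subsection{The rule and its known consequences}

Each cell of $\Z^2$ is black or white. One step of the ant consists of three
actions:
\begin{itemize}
\item a quarter turn, to the right ($R$) if its cell is white and to the left
($L$) if it is black;
\item a change of the colour of that cell;
\item a move to the cell in front of it.
\end{itemize}
The dynamics is reversible. Horizontal and vertical moves alternate, so a given
cell is always entered along the same axis and left along the other. In
particular, the edge between two adjacent cells is only ever crossed in one
direction. See \cite{GMG,Etse} for these standard facts.

It is conjectured that a finite initial pattern always leads to the periodic
highway. What has been proved about arbitrary trajectories is much weaker.
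\begin{enumerate}
\item Every trajectory is unbounded \cite{BT}, and the set of cells visited
infinitely often has no corner \cite{Troubetzkoy}.
\item The best quantitative versions that we know of are due to Etse
\cite{Etse}. The ant stays at most $2^d$ steps in a connected set of $d$ cells,
and at most $(n+1)!$ steps in an $n\times n$ square. It stays at most
$((n+1)/\sqrt2)^k$ steps in a rectangle with $k$ rows and $n$ columns. For
$k=2,3$ he gives linear bounds.
\end{enumerate}
We know of no earlier theorem on the density in a random colouring.

\subsection{Definitions}

Let $z_i$ be the cell occupied after $i$ steps. For $t\ge1$ put
$A(t)=\{z_0,\dots,z_{t-1}\}$. We consider
\begin{itemize}
\item $N(t)$, the number of cells of $A(t)$;
\item $B(t)$, the number of those that are black after $t$ steps;
\item $B_0(t)$, the number of those that were black initially.
\end{itemize}
The density is
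\begin{equation}
\rho(t)=B(t)/N(t).
\end{equation}
Counting $z_t$ as well, as in \cite{Cailleteau}, changes $\rho(t)$ by at most
$1/N(t)$.

The \emph{escaping time} $S_D$ of a finite set $D$ is the largest $t$ with
$A(t)\subset D$, over all colourings, starting cells and headings \cite{Etse}.
We write $\log$ for the logarithm in base $2$ and $\ln$ for the natural one.

\section{Exact results: starting from a random or an arbitrary lattice}

\subsection{Behaviour of the density}

\begin{theorem}\label{th:density}
Let the cells be initially black independently with probability $p\in(0,1)$.

(a) For all $t\ge1$ and $\lambda>0$,
\[
\Pp\Big(\big|\rho(t)-\tfrac12\big|\ge\big|p-\tfrac12\big|
+\sqrt{\lambda/N(t)}\Big)\le 3t\,\mathrm{e}^{-2\lambda}.
\]

(b) Almost surely, as $t\to\infty$,
\[
\big|\rho(t)-\tfrac12\big|\le\big|p-\tfrac12\big|
+2^{-(1/\sqrt2-o(1))\sqrt{\log\log t}}.
\]
In particular $\rho(t)\to\frac12$ almost surely when $p=\frac12$.
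\end{theorem}

With the entropy per cell $H(x)=-x\log x-(1-x)\log(1-x)$, part (b) gives the
second law
\begin{equation}\label{eq:second}
\liminf_{t\to\infty}H(\rho(t))\ge H(p)\qquad\text{almost surely.}
\end{equation}

\subsection{Size of the visited region}

The next two theorems hold for every initial colouring, whether or not it has
finitely many black cells.

\begin{theorem}\label{th:range}
For each $\varepsilon>0$ there is $t_\varepsilon$, independent of the colouring,
such that for $t\ge t_\varepsilon$
\begin{equation}\label{eq:range}
N(t)\ge\log t\cdot2^{(\sqrt2-\varepsilon)\sqrt{\log\log t}}.
\end{equation}
Uniformly over all sets $D$ of $d$ cells, as $d\to\infty$,
\begin{equation}\label{eq:domain}
\log S_D\le d\cdot2^{-(\sqrt2-o(1))\sqrt{\log d}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:box}
An $n\times n$ square has escaping time at most $4\cdot3^n$. A rectangle with $k$
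rows and $n$ columns, $2\le k\le n$, has escaping time at most
$6n\,\mathrm{e}^k(3n/k)^{\lfloor k/2\rfloor}$.
\end{theorem}

\subsection{Comments}

\paragraph{Confinement.}
The bounds $2^d$ and $(n+1)!$ of \cite{Etse} become $2^{o(d)}$ and $4\cdot3^n$.
For a fixed height $k\ge4$, the exponent of $n$ drops from $k$ to
$\lfloor k/2\rfloor+1$. For $k=2,3$ the linear bounds of \cite{Etse} remain
better than ours.

\paragraph{Why the density needs the growth law.}
Part (a) of Theorem~\ref{th:density} controls all large times at once with an
error of order $\sqrt{\ln t/N(t)}$. The bound $2^d$ only gives $N(t)\ge\log t$,
which leaves an error of constant size. Theorem~\ref{th:range} gives
$N(t)/\log t\to\infty$, and this makes the error vanish.

\paragraph{What is not proved.}
The relaxation to $1/2$ suggested in \cite{Cailleteau} is proved here for
$p=1/2$. For other values of $p$ we prove that the entropy cannot decrease, but
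not that it reaches its maximum. The white lattice is covered by
Theorems~\ref{th:range} and~\ref{th:box} only. We do not claim that these two
theorems are sharp.

\section{The ant as a confined particle}

Fix a colouring and a time $t\ge2$, and write $N=N(t)$. An \emph{edge} is a pair
of adjacent cells. It is horizontal or vertical according to the move which
crosses it. Let $c(e)$ be the number of crossings of $e$ by the path
$z_0,\dots,z_{t-1}$, and let $v(z)$ be the number of occurrences of the cell $z$
in this path. Since edges are crossed in one direction only, $v(z)\ge c(e)$ for
each edge $e$ at $z$.

\subsection{Balance at a cell}

Our starting point is a quantitative form of the corner argument of
\cite{BT,Troubetzkoy}.

\begin{lemma}\label{le:balance}
Let $e,e'$ be opposite edges at a cell $z$, and let $f$ be either of the two other
edges at $z$. Then
\begin{equation}\label{eq:balance}
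c(e)\le c(e')+2c(f)+2.
\end{equation}
\end{lemma}

\pf{Proof}
Let $f'$ be opposite to $f$. Consider the visits to $z$ at times
$1\le i\le t-2$. Let $m_1,m_2,m_3,m_4$ count those which use the pairs of edges
$\{e,f\}$, $\{e,f'\}$, $\{e',f\}$, $\{e',f'\}$ respectively.

The cell is always entered along the same axis, so the pair determines the turn.
The first and fourth pairs give one turn, and the second and third give the other.
Turns at $z$ alternate, so $m_2+m_3\le m_1+m_4+1$. Therefore
\[
m_1+m_2\le2m_1+m_4+1\le2c(f)+c(e')+1.
\]
The edge $e$ is always an entrance of $z$ or always an exit. Hence at most one of
its crossings, the last move or the first, does not belong to the visits
considered. This gives $c(e)\le m_1+m_2+1$.
\eop

\subsection{Rectangles}

The factorial bound of \cite{Etse} is obtained by separating a boundary layer from
the interior. We propagate (\ref{eq:balance}) from the corners instead.

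\medskip
\pf{Proof of Theorem~\ref{th:box}}
Suppose that $A(t)$ lies in a rectangle with $k\ge2$ rows and $n$ columns (a
single cell has escaping time $1$). Label the cells $(i,j)$, with $0\le i<n$ and
$0\le j<k$, from the top left corner. Let $X_{i,j}$ and $Y_{i,j}$ be the values
of $c+1$ on the left edge and on the top edge of $(i,j)$, allowing also $i=n$ for
$X$ and $j=k$ for $Y$. Then $X_{0,j}=Y_{i,0}=1$, and Lemma~\ref{le:balance} gives
\[
X_{i+1,j}\le X_{i,j}+2Y_{i,j},\qquad Y_{i,j+1}\le Y_{i,j}+2X_{i,j}.
\]
Take $0<\eta\le2$ and put $\alpha=1+\eta$, $\beta=1+4/\eta$. Induction on $i+j$
gives
\[
X_{i,j}\le(2/\eta)\,\alpha^i\beta^j,\qquad Y_{i,j}\le\alpha^i\beta^j.
\]
The same argument applies from each of the four corners.

At least $(t-2)/2$ of the $t-1$ moves are vertical, so
$t\le2+2\sum(Y_{i,j}-1)$, the sum being over $0\le i<n$ and $1\le j<k$. Using the
nearest corner for each edge,
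\begin{equation}\label{eq:sum}
t\le2\sum_{i=0}^{n-1}\alpha^{\min(i,n-1-i)}\sum_{j=1}^{k-1}\beta^{\min(j,k-j)}.
\end{equation}

For a square take $\eta=2$, so that $\alpha=\beta=3$. If $n=2m$, the two sums are
at most $3^m$ and $2\cdot3^m$. If $n=2m+1$, they are at most $2\cdot3^m$ and
$3^{m+1}$. In both cases $t\le4\cdot3^n$.

For a rectangle take $\eta=2k/n$. The first sum in (\ref{eq:sum}) is at most
$n\,\mathrm{e}^k$. Since $3\le\beta\le3n/k$, the second is at most
$3(3n/k)^{\lfloor k/2\rfloor}$.
\eop

\subsection{Arbitrary shapes: a family of profiles}

A general set may be long and thin, with all its corners far from its busiest
cell. We first show that heavy traffic cannot simply run straight on. It must
branch off on both sides.

\begin{lemma}\label{le:turn}
Let $M\ge1$ and $c(e_0)\ge5NM$. Let $e_0,e_1,\dots$ be the consecutive edges of
the straight line through $e_0$, in either direction. Choose a side of this line,
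and let $f_i$ be the edge on that side at the cell shared by $e_{i-1}$ and $e_i$.
Then for some $i\ge1$ the edges $e_0,\dots,e_{i-1}$ and $f_i$ are each crossed at
least $M$ times.
\end{lemma}

\pf{Proof}
Suppose that $c(f_1),\dots,c(f_l)<M$, with $l\le N$. By Lemma~\ref{le:balance},
\[
c(e_l)\ge5NM-l(2M+2)\ge M.
\]
This cannot continue up to $l=N$, since $A(t)$ would then contain the $N+2$ cells
of $e_0,\dots,e_N$. The first $i$ with $c(f_i)\ge M$ has the stated property.
\eop

Use Cartesian coordinates $(x,y)$, put $\Lambda=100N^2$, and define the
\emph{profiles}
\[
\tau_j(y)=\max\{x:\ v(x,y)\ge\Lambda^j\},\qquad j\ge0,
\]
with $\max\emptyset=-\infty$. They satisfy $\tau_0\ge\tau_1\ge\cdots$.

\begin{lemma}\label{le:profile}
The profiles have the following property.

\smallskip\noindent
{\rm(P)} If $\tau_{j+1}(y)=x$ is finite, there are rows $y^-<y<y^+$ such that
$\tau_j\ge x$ on $[y^-,y^+]$ and $\tau_j(y^\pm)>x$.
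\end{lemma}

\pf{Proof}
Each occurrence of the cell $(x,y)$ in the path, with at most one exception, comes
with a crossing of one of its two horizontal edges. One of these edges therefore
has
\[
c\ge(\Lambda^{j+1}-1)/2\ge25N^2\Lambda^j.
\]
Apply Lemma~\ref{le:turn} to it, going east, with the north side and
$M=5N\Lambda^j$. We find a cell $(x_1,y)$, with $x_1\ge x$, whose north edge has
$c\ge5N\Lambda^j$.

Apply Lemma~\ref{le:turn} to this new edge, going north, with the east side and
$M=\Lambda^j$. We find $y^+>y$ such that the cells $(x_1,y),\dots,(x_1,y^+)$ and
$(x_1+1,y^+)$ all have $v\ge\Lambda^j$. Exchanging north and south gives $y^-$.
\eop

\subsection{Arbitrary shapes: counting islands}

Let $q_j$ be the number of rows $y$ with $\tau_j(y)\ne\tau_{j+1}(y)$. For such a
row, the cell $(\tau_j(y),y)$ has $\Lambda^j\le v<\Lambda^{j+1}$. These cells are
distinct for distinct pairs $(j,y)$, so
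\begin{equation}\label{eq:budget}
\textstyle\sum_j q_j\le N.
\end{equation}
The main step is to show that (P) forces this sum to grow faster than the number
of profiles.

\begin{lemma}\label{le:islands}
Let $\tau_0\ge\dots\ge\tau_K$ be functions from $\Z$ to $\Z\cup\{-\infty\}$
satisfying {\rm(P)} for $0\le j<K$. Suppose that each is finite on a nonempty
finite set. Then, uniformly as $K\to\infty$,
\[
Q:=q_0+\dots+q_{K-1}\ge K\cdot2^{(\sqrt2-o(1))\sqrt{\log K}}.
\]
\end{lemma}

\pf{Proof}
By (P), $\max\tau_j>\max\tau_{j+1}$, so every $q_j$ is at least $1$. Put
$r=2Q/K\ge2$.

\paragraph{Choice of a base level.}
As in Riesz's rising sun lemma, choose $j_0\in\{0,\dots,K\}$ maximising
$q_0+\dots+q_{j-1}-rj$ over $j$. The maximum is nonnegative, so
$j_0\le Q/r=K/2$. Discard the first $j_0$ functions and renumber the others
$\tau_0,\dots,\tau_{K'}$. Then $K'\ge K/2$, and by maximality
\begin{equation}\label{eq:sun}
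q_0+\dots+q_{u-1}\le ru\qquad(1\le u\le K').
\end{equation}

\paragraph{Islands.}
An \emph{island} is a nonempty maximal interval $I$ of rows on which $\tau_0>x$,
together with its threshold $x\in\Z\cup\{-\infty\}$. For $1\le w\le K'$, say that
it has \emph{height} $w$ if $\tau_{w-1}(y)>x$ for some $y\in I$. It then has every
smaller height too.

If $y\in I$ and $\tau_{j+1}(y)>x$, the rows $y^\pm$ given by (P) belong to $I$.
Indeed $\tau_0\ge\tau_j\ge\tau_{j+1}(y)>x$ on $[y^-,y^+]$. This has three
consequences.

\smallskip
(i) \emph{An island of height $w$ has at least $w$ rows.} Start from a row with
$\tau_{w-1}>x$ and pass from $y$ to $y^+$, $w-1$ times in succession.

\smallskip
(ii) \emph{If an island $I$ contains a row $y$ with $\tau_0(y)=\tau_u(y)$, where
$1\le u\le K'$, then it contains two disjoint islands of height $u$.} Call this
common value $x_0$, so that $x_0>x$. By (P) there are rows $y^-<y<y^+$ in $I$
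with $\tau_{u-1}(y^\pm)>x_0$. The islands of threshold $x_0$ containing $y^-$ and
$y^+$ lie in $I$ and have height $u$. Neither contains $y$, so they are disjoint.

\smallskip
(iii) \emph{A family of disjoint islands of height $2$ has at most $r$ members.}
In such an island choose $y$ maximising $\tau_1$. Then
$\tau_0(y^+)>\tau_1(y)\ge\tau_1(y^+)$, so the island contains a row counted by
$q_0$. By (\ref{eq:sun}), $q_0\le r$.

\paragraph{Doubling.}
Suppose that we have $m$ disjoint islands of height $w$, and let $1\le u\le K'$.
By (\ref{eq:sun}), at most $ru$ rows satisfy $\tau_0\ne\tau_u$. By (i), at most
$ru/w$ of our islands consist entirely of such rows. By (ii), all the others
split. We obtain at least
\begin{equation}\label{eq:double}
2\,(m-ru/w)
\end{equation}
disjoint islands of height $u$.

Fix $\delta\in(0,\frac12)$ and put $g=2(1-\delta)>1$. Let $h\ge1$ be the least
integer with $g^h>r$. For $0\le i<h$ put $\theta_i=\delta g^i/(2r)$, so that
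$2\theta_i<1$. We claim that
\begin{equation}\label{eq:claim}
K'\theta_0\cdots\theta_{h-1}<2.
\end{equation}
Suppose not, and define $w_0=K'$ and $w_{i+1}=\lfloor2\theta_iw_i\rfloor$. Since
$\lfloor2s\rfloor\ge s$ for $s\ge1$, induction gives
\[
K'\ge w_i\ge K'\theta_0\cdots\theta_{i-1}\ge2\qquad(0\le i\le h).
\]
There is an island of height $w_0$, with threshold $-\infty$. Moreover
$rw_{i+1}/w_i\le\delta g^i$. So if there are at least $g^i$ disjoint islands of
height $w_i$, then (\ref{eq:double}) gives at least $g^{i+1}$ of height
$w_{i+1}$. We end with more than $r$ disjoint islands of height $w_h\ge2$. This
contradicts (iii) and proves (\ref{eq:claim}).

\paragraph{End of the proof.}
From (\ref{eq:claim}) and $r<g^h$ we get
\[
K\le2K'<4\,(2/\delta)^h\,g^{h(h+1)/2}.
\]
Since $h\le1+\log r/\log g$ and $\log r\ge1$,
\[
\log K\le\frac{(\log r)^2}{2\log g}+C_\delta\log r,
\]
where $C_\delta$ depends only on $\delta$. Hence
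$\log r\ge(\sqrt{2\log g}-o(1))\sqrt{\log K}$. As $\delta\to0$ we have
$\log g\to1$, and $Q=rK/2$.
\eop

\pf{Proof of Theorem~\ref{th:range}}
Put $s=\log t$. If $N\ge s^2$, then (\ref{eq:range}) holds for large $t$. Assume
therefore that $N<s^2$, so that $\log\Lambda=O(\log s)$.

Let $K$ be the largest $j$ for which some cell has $v\ge\Lambda^j$. Then
$t=\sum_zv(z)<N\Lambda^{K+1}\le\Lambda^{K+2}$. Hence $K\ge c_0\,s/\log s$ for an
absolute constant $c_0>0$ and all large $t$. By (\ref{eq:budget}) and
Lemmas~\ref{le:profile} and~\ref{le:islands},
\[
N\ge K\cdot2^{(\sqrt2-o(1))\sqrt{\log K}}\ge s\cdot2^{(\sqrt2-o(1))\sqrt{\log s}},
\]
because $\log s=2^{o(\sqrt{\log s})}$. This proves (\ref{eq:range}).

Now let $A(t)\subset D$, so that $N\le d$. If $s\le d\cdot2^{-2\sqrt{\log d}}$,
then $s$ is already below the right side of (\ref{eq:domain}). Otherwise
$\log s\ge(1-o(1))\log d$, and (\ref{eq:range}) gives
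$d\ge s\cdot2^{(\sqrt2-o(1))\sqrt{\log d}}$. This proves (\ref{eq:domain}).
\eop

\subsection{Rules with more colours}

Theorem~\ref{th:range} also holds for the generalised ants studied for instance in
\cite{GLR}, with thresholds depending on the rule. There each cell cycles through
$\ell=a+b$ colours, of which $a\ge1$ prescribe $R$ and $b\ge1$ prescribe $L$.

Over any run of consecutive visits to a cell, $|b\,\#R-a\,\#L|\le ab$. In the
proof of Lemma~\ref{le:balance} this reads
$\gamma(m_2+m_3)\le\gamma'(m_1+m_4)+ab$, where $\{\gamma,\gamma'\}=\{a,b\}$. It
follows as before that
\[
\gamma\,c(e)\le\gamma'c(e')+\ell\,c(f)+\ell^2.
\]
Adjacent cells are entered along different axes, so $\gamma$ and $\gamma'$ are
exchanged from one cell of a straight line to the next. In the proof of
Lemma~\ref{le:turn} the inequalities therefore telescope to
$c(e_0)\le\ell\,c(e_l)+2\ell^2lM$. That lemma thus holds with $3\ell^2N$ in place
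of $5N$. The rest of the argument is unchanged, with $\Lambda=36\ell^4N^2$.

\section{Entropy and equilibrium}

We return to the two-colour ant on a random lattice. We compare the probability of
a history with that of its time reversal, which is the mechanism behind the
fluctuation theorems of Evans and Searles \cite{ES} and Crooks \cite{Crooks}.

\subsection{Reversing a history}

Fix $t$, the starting cell and the initial heading. A word $u\in\{L,R\}^t$ of turns
determines a path. Call $u$ \emph{admissible} if the successive turns made at each
cell alternate. The ant follows an admissible word exactly when the initial colour
of each visited cell agrees with the first turn made there.

Thus $N$, $B_0$ and $B$ are functions of $u$. The number $B_0$ counts the cells
whose first turn is $L$, and $B$ counts those whose last turn is $R$. The
probability of $u$ is
\begin{equation}\label{eq:prob}
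\Pp(u)=p^{B_0(u)}(1-p)^{N(u)-B_0(u)}.
\end{equation}

Let $\bar u$ be obtained from $u$ by exchanging $L$ and $R$. Its path is the mirror
image of that of $u$. Let $u^*$ be $\bar u$ read backwards. Its path is that of $u$
run backwards, up to a rotation and a translation. Both operations are involutions
on admissible words, and both preserve $N$. Moreover
\begin{align}
B_0(\bar u)&=N-B_0(u),& B(\bar u)&=N-B(u),\label{eq:mirror}\\
B_0(u^*)&=B(u),& B(u^*)&=B_0(u).\label{eq:reverse}
\end{align}

\pf{Proof of Theorem~\ref{th:density}}
By (\ref{eq:prob}) and (\ref{eq:mirror}), replacing $p$ by $1-p$ replaces the law
of $(N,\rho)$ by that of $(N,1-\rho)$. We may therefore assume $p\le\frac12$. Then
$\Pp(u)$ is a nonincreasing function of $B_0(u)$ at fixed $N(u)$.

Put $\phi(N)=pN-\sqrt{\lambda N}$, and call $u$ \emph{low} if
$B_0(u)\le\phi(N(u))$. List the cells in the order in which the ant discovers them.
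The list is infinite by Theorem~\ref{th:range}. Each new cell is determined by the
colours of the earlier ones, so the initial colours along the list are independent,
and black with probability $p$.

By Hoeffding's inequality \cite{Hoeffding}, the first $m$ cells of the list include
at most $pm-\sqrt{\lambda m}$ black ones with probability at most
$\mathrm{e}^{-2\lambda}$. Summing over $1\le m\le t$,
\begin{equation}\label{eq:low}
\Pp(u\text{ is low})\le t\,\mathrm{e}^{-2\lambda}.
\end{equation}

The event in (a) says that $B\le\phi(N)$ or $N-B\le\phi(N)$. Let $u$ belong to this
event and not be low.
\begin{itemize}
\item If $B(u)\le\phi(N)$, then $B_0(u^*)\le\phi(N)<B_0(u)$ by (\ref{eq:reverse}).
So $u^*$ is low and $\Pp(u)\le\Pp(u^*)$.
\item If $N-B(u)\le\phi(N)$, the same holds for the word $\overline{u^*}$, because
$B_0(\overline{u^*})=N-B(u)$.
\end{itemize}
Both maps are injective, so each case has total probability at most
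$\Pp(u\text{ is low})$. Adding the low words themselves and using (\ref{eq:low})
proves (a).

For (b), take $\lambda=2\ln t$ with $t\ge2$. The bounds $3t^{-3}$ are summable. By
the Borel--Cantelli lemma, almost surely
\[
\big|\rho(t)-\tfrac12\big|\le\big|p-\tfrac12\big|+\sqrt{2\ln t/N(t)}
\]
for all large $t$. Inserting (\ref{eq:range}) gives (b).
\eop

\subsection{Two identities at finite time}

Let $W=B-B_0$, which is also the number of right turns minus the number of left
turns. By (\ref{eq:prob}) and (\ref{eq:reverse}),
$\Pp(u^*)=(p/(1-p))^{W(u)}\Pp(u)$ and $W(u^*)=-W(u)$. Hence, for every $t$ and
every integer $m$,
\begin{equation}
\Pp\big(W(t)=-m\big)=\Big(\frac{p}{1-p}\Big)^{m}\,\Pp\big(W(t)=m\big).
\end{equation}
On a mostly white lattice, a net loss of black cells is thus exponentially less
likely than the same gain.

For $p=\frac12$, reversal preserves probabilities, so $(N,B)$ and $(N,B_0)$ have
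the same law. Now $N(t)$ is a bounded stopping time for the sequence of discovered
colours. Wald's identities give
\begin{equation}
\E[2B-N]=0,\qquad\E\big[(2B-N)^2\big]=\E[N].
\end{equation}
This fixes the mean square distance between the two curves $2B(t)$ and $N(t)$ in
equilibrium. These curves were compared for the white lattice in
\cite{Cailleteau}.

\subsection{Questions left open}

The following points remain to be settled.
\begin{itemize}
\item Is the inequality (\ref{eq:second}) strict for $p\ne\frac12$, and does
$\rho(t)$ then tend to $\frac12$?
\item Do some colourings come close to (\ref{eq:range})? Our proof uses the numbers
of left and right turns at each cell, but not their order.
\item On a random lattice, does $N(t)$ grow at least like a power of $t$? The random
walk analogy of \cite{Cailleteau} suggests the order $t/\log t$.
\end{itemize}

\section{Conclusion}

The two quantities which describe the ant in its own frame now obey proven laws.
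The balance of turns at each cell forces $N(t)$ to grow faster than any multiple of
$\log t$, whatever the colouring. It also reduces the confinement bounds from
exponential to subexponential in the number of cells, and from factorial to
exponential in the side of a square.

This growth is enough for time reversal to control the density at all large times
along almost every trajectory. On an independent random lattice, the entropy of the
visited region never ends below its initial value. On the unbiased lattice, the
density converges to $1/2$.

\end{document}
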